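\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\As}[1]{$(\mathcal{A}_{#1})$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rigidity of flat tori from one direction]
{Local rigidity of flat tori from the stable norm at a single direction}
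\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the stable norm of a Riemannian torus of dimension
$n\geq3$ is needed to recognize a flat metric. Near a flat metric, one number
is enough: a fourth-order coefficient of the stable norm at a Diophantine
direction is nonnegative, and it bounds the squared $L^2$ distance to a flat
metric. Hence flatness is locally determined by a set of directions of
positive measure, or by the lengths of an arbitrarily sparse family of closed
geodesics. The volume is not prescribed. Examples show that the order four is
optimal and that the criterion fails far from flat metrics.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns an inverse problem in periodic homogenization. Let
$n\geq3$, let $g$ be a smooth $\Z^n$-periodic Riemannian metric on $\R^n$,
and put $H(x,p)=(g^{ij}(x)p_ip_j)^{1/2}$. As $\ep\to0^+$, viscosity solutions
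of
\[
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)=0\qquad\text{in }\R^n\times(0,\infty)
\]
with fixed Lipschitz initial data converge to the solution of $u_t+\Hb(Du)=0$
(see \cite{LPV,Tran}). Here $\Hb(p)$ is the only constant for which the cell
problem
\begin{equation}\label{eq:cell}
H(x,p+D\chi)=\Hb(p)\qquad\text{in }\T^n=\R^n/\Z^n
\end{equation}
has a viscosity solution $\chi$. The function $\Hb$ is a norm, and its dual is
the \emph{stable norm}
\begin{equation}\label{eq:stable}
\|w\|_g=\lim_{R\to\infty}\frac{d_g(0,Rw)}{R}
=\max_{p\neq0}\frac{p\cdot w}{\Hb(p)},
\end{equation}
where $d_g$ is the Riemannian distance. If $g$ is flat, then $\|\cdot\|_g$ is
\emph{Euclidean}, meaning that it comes from an inner product. Our question is
how much of $\|\cdot\|_g$ must be Euclidean in order to force $g$ to be flat.

\subsection{Relevant literature}
Bangert \cite{Ban94} proved that a two-torus with Euclidean stable norm is
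flat. His argument shows that there are no conjugate points and then applies
Hopf's theorem \cite{Hopf}. Burago and Ivanov \cite{BI94} extended Hopf's
theorem to every dimension, but the first step is two-dimensional. For
$n\geq3$, minimal geodesics may occupy only a small part of the torus; see
\cite{Ban90,BIK,JTY} for this and for its effect on the stable norm. If the
volume of $g$ equals that of a flat metric with the same stable norm, then $g$
is flat by the asymptotic volume theorem \cite{BI95}.

The closest earlier result is due to Marques, Neves and Sun \cite{MNS}. They
proved that flat metrics are locally rigid for the stable norm on
$H_d(\T^n;\R)$ when $1\leq d<n-1$, which includes \eqref{eq:stable}. Rigidity
fails for $H_2(\T^3;\R)$; see \cite{MNS} and Nguyen \cite{Ng}. In negative
curvature, local rigidity of the marked length spectrum was proved in
\cite{GL}. The rigidity statement of \cite{MNS} prescribes the whole norm. For
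$d=1$, we replace this hypothesis by one scalar condition at one direction.

Expanding an effective Hamiltonian by successive correctors at a Diophantine
frequency is a classical procedure. We refer to \cite{EG,Gomes} for the PDE
point of view and to \cite{Sib} for the relation with Birkhoff normal forms.
Luo, Tran and Yu \cite{LTY} used such expansions, at large momenta, in inverse
problems for mechanical Hamiltonians. The idea of recognizing a model geometry
from an inequality between its first few invariants appears in the work of
Marvizi and Melrose on billiards \cite{MM}. To pass from closed geodesics to
the stable norm we use Burago's curve cutting argument \cite{Bur}, which also
gives the rate $\mathcal O(\ep)$ in convex homogenization \cite{TY}.

\subsection{Settings}
Fix $\tau>n-1$, $\gamma>0$, and a constant metric $g_0$ on $\R^n$. We use the
following assumptions.
\begin{itemize}
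\item[\As1] $g$ is a $\Z^n$-periodic Riemannian metric of class $C^\infty$.
\item[\As2] $v\in\R^n$ satisfies $|v|=1$ and $|v\cdot k|\geq\gamma|k|^{-\tau}$
for all $k\in\Z^n\setminus\{0\}$.
\item[\As3] There are a positive multiple $\omega$ of $v$ and a $C^\infty$
diffeomorphism $\Phi$ of $\R^n$, with $\Phi-\id$ periodic, such that
$t\mapsto\Phi(x+t\omega)$ is a unit speed geodesic of $g$ for every $x$.
\end{itemize}
For $g$ close to $g_0$, assumption \As3 follows from the first two by the KAM
theorem (Theorem~\ref{thm:KAM}).

\subsection{Simplifications}\label{sec:simp}
Assume \As1--\As3 and let $G=\Phi^*g$. Since $\Phi-\id$ is bounded, $G$ and $g$
have the same stable norm, and hence the same $\Hb$. We have
$G(\omega,\omega)=1$, so the geodesic equation for the lines $x+t\omega$ reads
\[
\omega\cdot D\left(G_{ij}\omega^j\right)
=\tfrac12\,\partial_i\big(G(\omega,\omega)\big)=0 .
\]
These lines are dense in $\T^n$. Thus $p_0=G(\omega,\cdot)$ is a constant
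covector, and $p_0\cdot\omega=1$.

Let $E=\ker p_0$ and $m=n-1$, and write points as $x=s\omega+y$ with $y\in E$.
The hyperplane $E$ is $G$-orthogonal to $\omega$ at every point. Therefore, in
linear coordinates $y_1,\dots,y_m$ on $E$,
\begin{equation}\label{eq:normal}
G=ds^2+(a^{-1})_{ij}\,dy_i\,dy_j,
\end{equation}
where $a$ is a smooth periodic field of positive definite matrices. Denote the
mean of a periodic function by $\av{\cdot}$. We choose the coordinates on $E$
so that $\av a=I$, and we set
\[
h=a-I,\qquad g_\omega=ds^2+|dy|^2 .
\]
Then $g_\omega^{-1}=\av{G^{-1}}$, and $g$ is flat if $h\equiv0$.

We will see in Proposition~\ref{prop:norm} that
\begin{equation}\label{eq:expand}
\|\omega+z\|_g^2=1+|z|^2+R_3(z)+R_4(z)+\mathcal O(|z|^5)
\qquad\text{as }z\to0\text{ in }E,
\end{equation}
where $R_j$ is a homogeneous polynomial of degree $j$. So $\omega$ lies on the
unit sphere of the stable norm, $E$ is the tangent space there, and $g_\omega$
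defines the osculating ellipsoid centered at the origin. In particular, the
number
\begin{equation}\label{eq:kappa}
\kappa_g(v):=-\tfrac18\,\Delta^2R_4
\end{equation}
depends only on the fourth-order expansion of $\|\cdot\|_g$ at $v$. Here
$\Delta$ is the Laplacian of $(E,g_\omega)$.

\subsection{Main results}
Our main theorem states that this number measures the failure of flatness.

\begin{thm}\label{thm:main}
There exist $N=N(n,\tau)$ and $\delta=\delta(n,\tau,\gamma,g_0)>0$ with the
following property. Assume \As1, \As2 and $\|g-g_0\|_{C^N}<\delta$. Then \As3
holds, and
\begin{equation}\label{eq:main}
\av{|\Phi^*g-g_\omega|^2}\leq4\,\kappa_g(v).
\end{equation}
Moreover, the following are equivalent.
\begin{itemize}
\item[$\mathrm{(a)}$] The metric $g$ is flat.
\item[$\mathrm{(b)}$] Some Euclidean norm $|\cdot|_e$ satisfies
$\|w\|_g=|w|_e+o(|w-v|^4)$ as $w\to v$.
\item[$\mathrm{(c)}$] $\kappa_g(v)=0$.
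\end{itemize}
\end{thm}

The main difficulty is that the quartic term of $\Hb^2$ involves two
successive correctors, and so two divisions by the small numbers
$\omega\cdot k$. An integration by parts removes the second corrector. The
resulting integrand has no sign, but its average over all transversal
directions is coercive (Lemma~\ref{lem:positive}). This is why the constant in
\eqref{eq:main} does not depend on $\gamma$ or $\tau$.

\begin{cor}\label{cor:measure}
For every $\mu\in(0,1)$ there is $\delta=\delta(n,\mu,g_0)>0$ such that the
following holds, with $N=N(n,n)$. Assume \As1 and $\|g-g_0\|_{C^N}<\delta$. If
$\|\cdot\|_g$ agrees with a Euclidean norm on a subset of $\mathbb S^{n-1}$ of
normalized measure at least $\mu$, then $g$ is flat.
\end{cor}

Next we consider the length $\ell_g(k)=\min_xd_g(x,x+k)$ of a shortest closed
geodesic in the class $k\in\Z^n$. Fix a set $F\subset v^\perp$ of
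$\binom{n+3}4$ points on which no nonzero polynomial on $v^\perp$ of degree at
most four vanishes identically. For $f\in F$ and $R\geq1$, let $k_{f,R}$ be a
point of $\Z^n$ nearest to $Rv+R^{4/5}f$.

\begin{thm}\label{thm:lengths}
Under the assumptions of Theorem~\ref{thm:main}, there is
$C=C(n,\tau,\gamma,g_0,F)$ such that, for every $R\geq1$ and every Euclidean
norm $|\cdot|_e$,
\[
\av{|\Phi^*g-g_\omega|^2}\leq\frac{C}{R^{1/5}}
\Big(1+\max_{f\in F}\big|\ell_g(k_{f,R})-|k_{f,R}|_e\big|\Big).
\]
In particular, if the maximum stays bounded along some sequence
$R_j\to\infty$, however sparse, then $g$ is flat.
\end{thm}

Once \As3 is known, closeness in $C^N$ can be replaced by an explicit
pointwise condition on the matrix $a$ in \eqref{eq:normal}.
\begin{itemize}
\item[\As4] For every $x$ there is $\lambda>0$ such that
$|a(x)-\lambda I|\leq\lambda/3$.
\end{itemize}

\begin{thm}\label{thm:pinched}
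Assume \As1--\As4. If some Euclidean norm satisfies
$\|w\|_g=|w|_e+o(|w-v|^4)$ as $w\to v$, then $g$ is flat.
\end{thm}

The order of contact cannot be lowered, and \As4 cannot be omitted.

\begin{prop}\label{prop:sharp}
Assume \As2.
\begin{itemize}
\item[$\mathrm{(i)}$] There are non-flat periodic metrics $g$, arbitrarily
close to $g_0$ in $C^\infty$, with $\|w\|_g=|w|_{g_0}+\mathcal O(|w-v|^4)$ as
$w\to v$.
\item[$\mathrm{(ii)}$] There is a non-flat metric $g$ satisfying \As1 and \As3
with $\|w\|_g=|w|_{g_0}+\mathcal O(|w-v|^5)$ as $w\to v$.
\end{itemize}
\end{prop}

\begin{rem}
We do not decide whether every smooth metric on $\T^n$ whose entire stable
norm is Euclidean must be flat. Part (ii) shows that this global question
cannot be settled by the fourth-order expansion at one direction.
\end{rem}

\subsection*{Notations}
A dot denotes $\partial_s=\omega\cdot D$, while $\nabla$, $\dv$ and, from now
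on, $\partial_k$ act on $y$. The covector $\sigma\,ds+q\cdot dy$ is written
$(\sigma,q)$. Repeated indices are summed from $1$ to $m$, and
$a(q,q')=a_{ij}q_iq_j'$. For vectors and tensors written in the coordinates
$(s,y)$, $|\cdot|^2$ is the sum of the squares of the entries. For a polynomial
$P$ on $\R^m$, $DP$ is its gradient and $\E P$ is its mean under the standard
Gaussian measure. If $P$ is a homogeneous quartic, then $\E P=\frac18\Delta^2P$.

\subsection*{Organization of this paper}
Section~\ref{sec:exp} computes $\Hb$ and the stable norm to fourth order.
Section~\ref{sec:sign} determines the sign of the quartic term and proves
Theorem~\ref{thm:pinched}. Theorems~\ref{thm:main} and~\ref{thm:lengths} and
Corollary~\ref{cor:measure} are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:disc} contains the examples and an application to mechanical
Hamiltonians. Two classical tools are recalled in the Appendix.

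\section{Expansion at a Diophantine direction}\label{sec:exp}
In this section we assume \As1--\As3 and work with the metric
\eqref{eq:normal}, so that $H(x,(\sigma,q))^2=\sigma^2+a(q,q)$.

We need two standard facts. First, for every $\varphi\in C^1(\T^n)$,
\begin{equation}\label{eq:minmax}
\min_xH(x,p+D\varphi)\leq\Hb(p)\leq\max_xH(x,p+D\varphi).
\end{equation}
This follows by testing \eqref{eq:cell} at a maximum point and at a minimum
point of $\chi-\varphi$. Second, if $f$ is smooth and periodic with $\av f=0$,
then $\dot\varphi=f$ has a smooth periodic solution with mean zero. Indeed, one
divides the $k$-th Fourier coefficient by $2\pi i\,\omega\cdot k$. By \As2,
this loses a number of derivatives that depends only on $n$ and $\tau$.

Since $\av h=0$, there is a smooth periodic field $B$ of symmetric matrices
with
\begin{equation}\label{eq:B}
\dot B=h .
\end{equation}
For $q\in\R^m$ we put $b=B(q,q)$. Only derivatives of $B$ will matter.

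\subsection{The effective Hamiltonian}

\begin{prop}\label{prop:Hbar}
For $|q|\leq1$ we have
\begin{equation}\label{eq:Hexp}
\Hb(1,q)^2=1+|q|^2+P_3(q)+P_4(q)+\mathcal O(|q|^5),
\end{equation}
where
\begin{align}
P_3(q)&=-\av{h(q,\nabla b)},\label{eq:P3}\\
P_4(q)&=\av{\tfrac14h(q,q)^2+\tfrac14a(\nabla b,\nabla b)
+\dv(Bq)\,a(q,\nabla b)}.\label{eq:P4}
\end{align}
\end{prop}

\begin{proof}
We look for $\varphi=\varphi_2+\varphi_3+\varphi_4$, where $\varphi_j$ is a
homogeneous polynomial of degree $j$ in $q$ with smooth periodic coefficients.
Then
\begin{equation}\label{eq:square}
H(x,(1,q)+D\varphi)^2=(1+\dot\varphi)^2+a(q+\nabla\varphi,q+\nabla\varphi)
\end{equation}
is a polynomial in $q$. We ask that its terms of degrees two, three and four
be independent of $x$:
\begin{align}
2\dot\varphi_2+a(q,q)&=|q|^2,\label{eq:o2}\\
2\dot\varphi_3+2a(q,\nabla\varphi_2)&=P_3(q),\label{eq:o3}\\
2\dot\varphi_4+\dot\varphi_2^2+a(\nabla\varphi_2,\nabla\varphi_2)
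+2a(q,\nabla\varphi_3)&=P_4(q).\label{eq:o4}
\end{align}
Equation \eqref{eq:o2} is solved by $\varphi_2=-b/2$. We then solve
\eqref{eq:o3} for $\varphi_3$ and \eqref{eq:o4} for $\varphi_4$, coefficient by
coefficient, defining $P_3$ and $P_4$ as the means of the terms already known.
The remaining terms of \eqref{eq:square} are $\mathcal O(|q|^5)$ uniformly in
$x$. Hence \eqref{eq:minmax} gives \eqref{eq:Hexp}.

Since $\av{q\cdot\nabla b}=0$, the mean of \eqref{eq:o3} is \eqref{eq:P3}. To
compute $P_4$, we write $a=I+\dot B$ and integrate by parts, first in $s$ and
then in $y$:
\[
\av{a(q,\nabla\varphi_3)}=\av{\dot Bq\cdot\nabla\varphi_3}
=-\av{Bq\cdot\nabla\dot\varphi_3}=\av{\dv(Bq)\,\dot\varphi_3}.
\]
By \eqref{eq:o3}, $2\dot\varphi_3=P_3(q)+a(q,\nabla b)$. Since
$\av{\dv(Bq)}=0$, we obtain
\[
2\av{a(q,\nabla\varphi_3)}=\av{\dv(Bq)\,a(q,\nabla b)}.
\]
The mean of \eqref{eq:o4} is therefore \eqref{eq:P4}.
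\end{proof}

\subsection{The stable norm}
The norm $\Hb$ need not be twice differentiable in a neighborhood of $p_0$, so
we pass to the dual norm by a direct argument.

\begin{prop}\label{prop:norm}
The expansion \eqref{eq:expand} holds with
\begin{equation}\label{eq:RP}
R_3=-P_3,\qquad R_4=-P_4+\tfrac14|DP_3|^2 .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1. Localization.} By \eqref{eq:stable}, $\|\omega+z\|_g$ is the
maximum of $(\sigma+q\cdot z)/\Hb(\sigma,q)$. This quotient equals $1$ at
$(1,0)$, and it is at most $C|z|$ when $\sigma\leq0$. Thus, for small $z$,
\[
\|\omega+z\|_g=\max_{q\in\R^m}\psi(q),\qquad
\psi(q):=\frac{1+q\cdot z}{\Hb(1,q)} .
\]
The set $K=\{\psi\geq1\}=\{q:\Hb(1,q)\leq1+q\cdot z\}$ is convex and contains
$0$. By \eqref{eq:Hexp}, there is $r_0>0$ with $\Hb(1,q)\geq1+|q|^2/4$ for
$|q|\leq r_0$. So every $q\in K$ with $|q|\leq r_0$ satisfies $|q|\leq4|z|$. If
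$4|z|<r_0$, convexity shows that $|q|\leq4|z|$ on all of $K$.

\medskip\noindent
{\bf Step 2. The maximum.} Let $|q|\leq4|z|$ and write $q=z+\zeta$. We have
\[
(1+q\cdot z)^2=(1+|z|^2)(1+|q|^2)-|\zeta|^2
-\big(|\zeta|^2|z|^2-(\zeta\cdot z)^2\big).
\]
Together with \eqref{eq:Hexp}, this gives
\begin{align*}
\psi(q)^2&=\frac{(1+q\cdot z)^2}{1+|q|^2}-P_3(q)-P_4(q)+\mathcal O(|z|^5)\\
&=1+|z|^2-P_3(z)-P_4(z)-|\zeta|^2-DP_3(z)\cdot\zeta
+\mathcal O\big(|z||\zeta|^2+|z|^3|\zeta|+|z|^5\big).
\end{align*}
The terms that involve $\zeta$ are bounded above by
\[
-(1-C|z|)|\zeta|^2+\big(|DP_3(z)|+C|z|^3\big)|\zeta|
\leq\tfrac14|DP_3(z)|^2+C'|z|^5 .
\]
The choice $\zeta=-\frac12DP_3(z)$ attains this bound up to $\mathcal O(|z|^5)$.
\end{proof}

\begin{rem}\label{rem:uniform}
Only three equations of the form $\dot\varphi=f$ were solved in succession.
Hence there is $j_0=j_0(n,\tau)$ such that the constant in \eqref{eq:expand},
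and the radius on which it is valid, depend only on $n,\tau,\gamma$ and on
bounds for $\|G\|_{C^{j_0}}$ and $\|G^{-1}\|_{C^0}$.
\end{rem}

\section{The sign of the quartic term}\label{sec:sign}
The last term in \eqref{eq:P4} has no pointwise sign. We therefore average
over $q$. For a symmetric matrix $a$ and a tensor $T=(T_{ijk})$ that is
symmetric in $i,j$, put $\xi_i=T_{ijj}$ and $\eta_k=T_{iik}$, and define
\begin{equation}\label{eq:S}
S(a,T)=a(\eta,\eta)+2a_{kl}T_{ijk}T_{ijl}+4a(\xi,\eta)+8\,\xi_iT_{ijk}a_{jk}.
\end{equation}

\begin{lem}\label{lem:average}
Assume \As1--\As3, and let $T_{ijk}=\partial_kB_{ij}$. Then
\begin{equation}\label{eq:average}
4\,\E P_4=\av{(\tr h)^2+2|h|^2+S(a,T)}.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_kb=T_{ijk}q_iq_j$ and $\dv(Bq)=\xi\cdot q$. The formula
\[
\E[q_iq_jq_kq_l]=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk}
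\]
gives, at every point,
\begin{align*}
\E\big[h(q,q)^2\big]&=(\tr h)^2+2|h|^2,\\
\E\big[a(\nabla b,\nabla b)\big]&=a(\eta,\eta)+2a_{kl}T_{ijk}T_{ijl},\\
\E\big[\dv(Bq)\,a(q,\nabla b)\big]&=a(\xi,\eta)+2\,\xi_iT_{ijk}a_{jk}.
\end{align*}
It remains to insert these identities in \eqref{eq:P4}.
\end{proof}

\begin{lem}\label{lem:positive}
If $\lambda>0$ and $|a-\lambda I|\leq\lambda/3$, then
$S(a,T)\geq\frac23\lambda|T|^2$ for every $T$.
\end{lem}

\begin{proof}
Since $S$ is linear in $a$, we may assume $\lambda=1$. The eigenvalues of $a$
then lie in $[\frac23,\frac43]$. Hence
\begin{align*}
a(\eta,\eta)+4a(\xi,\eta)&=a(\eta+2\xi,\eta+2\xi)-4a(\xi,\xi)
\geq-\tfrac{16}3|\xi|^2,\\
2a_{kl}T_{ijk}T_{ijl}&\geq\tfrac43|T|^2,\\
8\,\xi_iT_{ijk}a_{jk}&=8|\xi|^2+8\,\xi_iT_{ijk}(a-I)_{jk}
\geq8|\xi|^2-\tfrac83|\xi||T|,
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Adding the three lines,
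\[
S(a,T)\geq\tfrac83|\xi|^2-\tfrac83|\xi||T|+\tfrac43|T|^2
=\tfrac83\left(|\xi|-\tfrac12|T|\right)^2+\tfrac23|T|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinched}]
By homogeneity, $\|\omega+z\|_g^2=|\omega+z|_e^2+o(|z|^4)$. The function
$|\omega+z|_e^2$ is a polynomial of degree two in $z$, so \eqref{eq:expand}
forces $R_3=R_4=0$. By \eqref{eq:RP}, $P_3=P_4=0$. On the other hand, \As4 and
the two lemmas give
\begin{equation}\label{eq:dual}
\E P_4\geq\tfrac12\av{|h|^2}.
\end{equation}
Thus $h\equiv0$, that is, $\Phi^*g=g_\omega$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lengths}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1. The foliation.} Apply Theorem~\ref{thm:KAM} with $j=j_0+1$, where
$j_0$ is given by Remark~\ref{rem:uniform}. This fixes $N$. For $\delta$ small,
we obtain a diffeomorphism $\Phi$, close to the identity in $C^{j_0+1}$, such
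that every curve $t\mapsto\Phi(x+tv)$ is a geodesic. The speed of this geodesic
is a continuous periodic function of $x$ that is constant along dense lines.
So it is a constant $c>0$, and \As3 holds with $\omega=v/c$. The metric
$G=\Phi^*g$ is bounded in $C^{j_0}$, uniformly in $g$ and $v$.

Given $\theta>0$, we can decrease $\delta$ so that
$(1+\theta)^{-1}g_0\leq G\leq(1+\theta)g_0$. We restrict these inequalities to
$E$ and invert them. Then $a(x)$, and hence also $\av a=I$, lies within a
factor $1+\theta$ of one constant matrix. Consequently,
\[
(1+\theta)^{-2}I\leq a\leq(1+\theta)^2I,
\]
and $\sup|h|$ is as small as we wish.

\medskip\noindent
{\bf Step 2. The estimate.} By \eqref{eq:P3},
$P_3(q)=-\av{h_{lk}T_{ijk}}q_iq_jq_l$. The Cauchy--Schwarz inequality gives a
constant $C_n$, depending only on $n$, such that
\[
\E|DP_3|^2\leq C_n\av{|h|^2}\av{|T|^2}.
\]
Choose $\delta$ so that $\sup|h|\leq\frac14$ and $C_n\sup|h|^2\leq\frac23$. We
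use \eqref{eq:kappa}, \eqref{eq:RP}, \eqref{eq:average}, and
Lemma~\ref{lem:positive} with $\lambda=1$ to get
\[
4\kappa_g(v)=4\,\E P_4-\E|DP_3|^2
\geq2\av{|h|^2}+\Big(\tfrac23-C_n\av{|h|^2}\Big)\av{|T|^2}
\geq2\av{|h|^2}.
\]
Finally, $|G-g_\omega|=|a^{-1}h|\leq\frac43|h|$. Hence
$\av{|G-g_\omega|^2}\leq\frac{32}9\kappa_g(v)$, which implies \eqref{eq:main}.

\medskip\noindent
{\bf Step 3. The equivalence.} A flat metric has a Euclidean stable norm, so
(a) implies (b). As in the proof of Theorem~\ref{thm:pinched}, (b) gives
$R_4=0$, and hence (c). By \eqref{eq:main}, (c) implies (a).
\end{proof}

For a Euclidean norm $|\cdot|_e$, define a polynomial on $E$ by
\[
\Pi(z)=1+|z|^2+R_3(z)+R_4(z)-|\omega+z|_e^2 .
\]
Its quartic part is $R_4$, and \eqref{eq:expand} says that
\begin{equation}\label{eq:Pi}
\Pi(z)=\|\omega+z\|_g^2-|\omega+z|_e^2+\mathcal O(|z|^5).
\end{equation}
Under the assumptions of Theorem~\ref{thm:main}, the error term is uniform in
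$g$, $v$ and $|\cdot|_e$, by Remark~\ref{rem:uniform}.

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
Take $\tau=n$. Almost every unit vector satisfies \As2 for some $\gamma$. So we
can fix $\gamma=\gamma(n,\mu)$ such that the unit vectors violating \As2 have
measure less than $\mu$. Let $\delta$ be given by Theorem~\ref{thm:main}.

The set on which the two norms agree has a Lebesgue density point $v$ that
satisfies \As2. Radial projection from $\omega+E$ to $\mathbb S^{n-1}$ is a
local diffeomorphism. By \eqref{eq:Pi}, $\Pi(z)=\mathcal O(|z|^5)$ on a set of
density one at $0$. If $\Pi\neq0$, its lowest nonzero homogeneous part gives an
open cone in which $|\Pi(z)|\geq c'|z|^4$ near $0$, with $c'>0$. This is
impossible. Hence $R_4=0$, and $g$ is flat by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
Let $M$ be the maximum in the statement, and put $r=R^{-1/5}$. Since
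$|G-g_\omega|\leq\frac13$, we may assume that $(1+M)r$ is smaller than any
fixed constant.

Let $\pi$ be the projection onto $E$ along $\omega$. Its restriction to
$v^\perp$ is an isomorphism, with uniform bounds on it and on its inverse.
Recall that $v=c\,\omega$, where $c$ is close to $|v|_{g_0}$. For $f\in F$ we
can therefore write
\[
\frac{k_{f,R}}R=v+rf+\mathcal O(r^5)=s_f(\omega+z_f),\qquad
s_f=c+\mathcal O(r),\qquad \frac{z_f}r=\frac{\pi f}c+\mathcal O(r),
\]
with $z_f\in E$. By Lemma~\ref{lem:Burago},
$\big|\|k_{f,R}\|_g-|k_{f,R}|_e\big|\leq C+M$. We divide by $Rs_f$ and use
\eqref{eq:Pi} to obtain
\[
|\Pi(z_f)|\leq C(1+M)r^5\qquad\text{for all }f\in F.
\]
A polynomial of degree at most four is determined by its values on
$\pi(F)/c$. This remains true, with uniform bounds, after a small perturbation
of the points. So all coefficients of $z\mapsto\Pi(rz)$ are bounded by
$C(1+M)r^5$. The quartic part of this polynomial is $r^4R_4$. Hence
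$\kappa_g(v)\leq C(1+M)r$, and \eqref{eq:main} completes the proof.
\end{proof}

\section{Discussions: Optimality and mechanical Hamiltonians}\label{sec:disc}

\subsection{Optimality of the assumptions}
Let $\omega=v/|v|_{g_0}$, and choose linear coordinates in which
$\partial_s=\omega\cdot D$ and $g_0=ds^2+|dy|^2$. Call a field $B$ of symmetric
$m\times m$ matrices \emph{admissible} if it is smooth, compactly supported in
$\R^n$ and not zero, and $a=I+\dot B$ is positive definite everywhere. Define
polynomials $\cP_3[B]$ and $\cP_4[B]$ by \eqref{eq:P3} and \eqref{eq:P4}, with
$h=\dot B$ and with the integral over $\R^n$ in place of the mean.

These polynomials are invariant under translations of $B$, and they are
additive for fields with disjoint supports. For $Q\in\mathrm O(m)$ and
$\rho>0$, the field
\[
B^{Q,\rho}(s,y)=\rho\,Q\,B\left(\frac s\rho,\frac{Q^\top y}\rho\right)Q^\top
\]
is admissible, and a change of variables gives
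\begin{equation}\label{eq:scale}
\cP_j[B^{Q,\rho}](q)=\rho^n\,\cP_j[B](Q^\top q),\qquad j=3,4.
\end{equation}

If $B$ is supported inside a period cell, we extend it periodically and define
$g=g_B$ by \eqref{eq:normal}. Then \As3 holds with $\Phi=\id$. Moreover
$\av a=I$, $g_\omega=g_0$, and $P_j$ is a fixed positive multiple of
$\cP_j[B]$.

\begin{lem}\label{lem:nonflat}
The metric $g_B$ is not flat.
\end{lem}

\begin{proof}
A flat metric on $\T^n$ is isometric to the constant metric given by its stable
norm. If $g_B$ were flat, this constant metric would be $g_0$, by
\eqref{eq:expand}. However, $a$ is not constant, and $a\mapsto(\det a)^{-1/2}$
is strictly convex on positive definite matrices. Jensen's inequality gives
\[
\vol(\T^n,g_B)=\av{(\det a)^{-1/2}}\vol(\T^n,g_0)>\vol(\T^n,g_0),
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{lem:zero}
There is an admissible $B$ with $\E\,\cP_4[B]=0$.
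\end{lem}

\begin{proof}
As in Lemma~\ref{lem:average}, $4\,\E\,\cP_4[B]=K_0(B)+K_1(B)$, where
\[
K_0(B)=\int_{\R^n}\big((\tr\dot B)^2+2|\dot B|^2\big)>0,\qquad
K_1(B)=\int_{\R^n}S(I+\dot B,\nabla B).
\]
Replacing $B(s,y)$ by $B(s,\nu y)$ turns this sum into
$\nu^{-m}(K_0+\nu^2K_1)$. It is therefore enough to find an admissible $B$ with
$K_1(B)<0$.

Since $m\geq2$, we can define
\[
a_*=\begin{pmatrix}1&-2\\-2&5\end{pmatrix}\oplus I_{m-2},\qquad
\beta=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}\oplus0_{m-2},\qquad
T^*_{ijk}=\beta_{ij}\delta_{k1}.
\]
For $T^*$ we have $\eta=e_1$ and $\xi=\frac12(e_1+e_2)$. The four terms of
\eqref{eq:S} give
\[
S(a_*,T^*)=1+2-2-4=-3 .
\]
The nonzero eigenvalues of $a_*-I$ are $2\pm2\sqrt2$. Hence $I+t(a_*-I)$ is
positive definite for $-\frac15\leq t\leq1$.

Choose $f\in C_c^\infty(\R)$ with $-\frac15\leq f'\leq1$ and $f'=1$ on
$[-1,1]$. Choose $\zeta\in C_c^\infty(\R^m;[0,1])$ with $\zeta(y)=1$ for
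$|y|\leq1$. Then $B_0=f(s)\zeta(y)(a_*-I)$ is admissible. On the cylinder
$U=\{|s|<1,\ |y|<1\}$ it satisfies $I+\dot B_0=a_*$ and $\nabla B_0=0$. For
$\phi\in C_c^\infty(U)$ and $L>0$, let
\[
B_L=B_0+L^{-1}\phi\,\sin(Ly_1)\,\beta .
\]
As $L\to\infty$, $\dot B_L\to\dot B_0$ uniformly, so $B_L$ is admissible for
large $L$. On $U$ we have $\nabla B_L=\phi\cos(Ly_1)T^*+\mathcal O(1/L)$, and
outside $U$ we have $B_L=B_0$. Therefore
\[
\lim_{L\to\infty}K_1(B_L)=K_1(B_0)-\frac32\int_U\phi^2 .
\]
We choose $\phi$ so that the limit is negative, and then take $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Take an admissible $B$ with small support. Let $\widetilde B$ be the sum of
translates of $B$ and $B^{-I,1}$ with disjoint supports inside one period cell.
By \eqref{eq:scale}, $\cP_3[t\widetilde B]=0$ for $0<t\leq1$. So $R_3=0$ for
the metrics $g_{t\widetilde B}$, and \eqref{eq:expand} and homogeneity give the
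stated contact. These metrics tend to $g_0$ in $C^\infty$ as $t\to0$, and they
are not flat by Lemma~\ref{lem:nonflat}.

\medskip\noindent
(ii) Let $B$ be given by Lemma~\ref{lem:zero}, and let
$\cP=\cP_3[B]+\cP_4[B]$. The average of $\cP(Q^\top q)$ over
$Q\in\mathrm O(m)$ is a multiple of $|q|^4$ with Gaussian mean zero, so it
vanishes. This average lies in the convex hull of the compact orbit of $\cP$ in
a finite-dimensional space. Hence there are finitely many
$Q_i\in\mathrm O(m)$ and $\theta_i>0$ such that
\[
\sum_i\theta_i\,\cP(Q_i^\top q)=0\qquad\text{for all }q\in\R^m .
\]
Put $\rho_i=(t\theta_i)^{1/n}$. For small $t>0$, the fields $B^{Q_i,\rho_i}$
have translates with disjoint supports inside one period cell. Let
$\widetilde B$ be their sum. By \eqref{eq:scale}, the metric
$g_{\widetilde B}$ has $P_3=P_4=0$, and so $R_3=R_4=0$. This gives the stated
contact, and $g_{\widetilde B}$ is not flat by Lemma~\ref{lem:nonflat}.
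\end{proof}

\subsection{Mechanical Hamiltonians}
For $V\in C^\infty(\T^n)$, let $\Hb_V$ be the effective Hamiltonian of
$\frac12|p|^2+V(x)$. The inverse problem of \cite{LTY} asks what $\Hb_V$
reveals about $V$. A constant potential can be recognized at one point of one
high level set, with no smallness assumption on $V$.

\begin{cor}
Assume \As2, and let $\Lambda$ be sufficiently large in terms of
$n,\tau,\gamma$ and $\|V\|_{C^N}$. Then the convex hypersurface
$\{\Hb_V=\Lambda\}$ has exactly one point with outer normal $v$. If it agrees
there to fourth order with an ellipsoid centered at the origin, then $V$ is
constant.
\end{cor}

\begin{proof}
Let $g=(1-V/\Lambda)|dx|^2$. Comparing the two cell problems shows that
$\Hb_V(p)=\Lambda$ if and only if $\Hb(p)=\sqrt{2\Lambda}$. For large
$\Lambda$, Step~1 in the proof of Theorem~\ref{thm:main} gives \As3 and \As4.
Step~1 in the proof of Proposition~\ref{prop:norm}, with $z=0$, shows that
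$\sqrt{2\Lambda}\,p_0$ is the only point with outer normal $v$.

The contact assumption means that $\Hb^2$ differs from a quadratic form by
$o(|p-p_0|^4)$. So $P_4=0$, and $g$ is flat by \eqref{eq:dual}. Since its
scalar curvature vanishes, the periodic function $(1-V/\Lambda)^{(n-2)/4}$ is
harmonic, and hence constant.
\end{proof}

\appendix
\section{Invariant tori and the bounded distance estimate}
The first result is the KAM theorem for smooth Hamiltonians, including the
smoothness of the invariant torus. We state it for
$\frac12g^{ij}(x)p_ip_j$, viewed as a perturbation of the nondegenerate
integrable Hamiltonian $\frac12g_0^{ij}p_ip_j$. The map $\Phi$ is the position
component of the parametrization of the torus.

\begin{thm}[{\cite{Pos,Sal}}]\label{thm:KAM}
For every integer $j\geq1$ there is $N=N(n,\tau,j)\geq j$ with the following
property. For every $\theta>0$ there is
$\delta=\delta(n,\tau,\gamma,g_0,j,\theta)>0$ such that, if \As1 and \As2 hold
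and $\|g-g_0\|_{C^N}<\delta$, then there is a $C^\infty$ diffeomorphism $\Phi$
of $\R^n$ for which $\Phi-\id$ is periodic, $\|\Phi-\id\|_{C^j}<\theta$, and
every curve $t\mapsto\Phi(x+tv)$ is a geodesic of $g$.
\end{thm}

The second result is due to Burago. We recall the argument in order to show
that the constant is uniform in $g$.

\begin{lem}[{\cite{Bur}}]\label{lem:Burago}
Assume \As1 and $g\leq A|dx|^2$. There is $C=C(n,A)$ such that
\[
\|k\|_g\leq\ell_g(k)\leq\|k\|_g+C\qquad\text{for all }k\in\Z^n .
\]
\end{lem}

\begin{proof}
The first inequality follows by iterating a closed geodesic. For the second we
use the cutting lemma of \cite{Bur}, also stated in \cite{TY}: for every
continuous path $\alpha:[0,L]\to\R^d$ there are at most $(d+1)/2$ intervals
$[t_i,t_i']$ with disjoint interiors such that
$\sum_i(\alpha(t_i')-\alpha(t_i))=\frac12(\alpha(L)-\alpha(0))$.

Apply it to $\alpha(t)=(x(t),t)$, where $x(\cdot)$ is a unit speed minimizing
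geodesic from $0$ to $2k$. We obtain at most $(n+2)/2$ arcs with total
displacement $k$ and total length $\frac12d_g(0,2k)$. Translate each arc by an
integer vector so that it starts within $\sqrt n$ of the sum of the preceding
displacements. Joining the arcs by segments gives
\[
d_g(0,k)\leq\tfrac12d_g(0,2k)+C_1,\qquad C_1=C_1(n,A).
\]
By iteration, $d_g(0,k)\leq2^{-j}d_g(0,2^jk)+2C_1$. We let $j\to\infty$ and use
$\ell_g(k)\leq d_g(0,k)$.
\end{proof}

\end{document}
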